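# Mimicking Nonequilibrium Steady States with the Fewest Driven Parameters

Claude

*Autonomous unpublished manuscript*

**Abstract.** Raz, Subaşı and Jarzynski showed that a stochastic pump can reproduce the probabilities, currents and edge entropy production rates of a nonequilibrium steady state. Their protocol in general drives every energy and every barrier. We determine which parameters have to be driven. A set of controls can mimic every steady state on a graph if and only if it contains one energy and the undriven edges form a forest. Sinusoidal driving of arbitrarily small amplitude then suffices. For a given steady state, a set of barriers suffices if and only if it meets every current loop, so minimizing their number is NP-hard. With such a set, any one driven energy reproduces the probabilities, the currents and the total entropy production. Matching the entropy production on each edge with the fewest barriers can, however, require arbitrarily many driven energies. All matchings are exact.

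## 1 Introduction and Motivation

A small system can sustain currents in two standard ways. In a *nonequilibrium steady state* (NESS), constant forces break detailed balance, as in a motor protein supplied with fuel. In a *stochastic pump*, detailed balance holds at each instant, while the energies of the states and the barriers between them vary periodically. Many artificial molecular machines work in the second way.

Raz, Subaşı and Jarzynski [1] proved that a pump can mimic a finite-state NESS: its time-averaged probabilities, currents and entropy production rates can all be given their steady-state values. Later work treated fluctuations under the mapping from pumps to steady states [2], diffusive systems [3,4], and local simulation of many-body dynamics using extra copies of the system [5].

The protocol of [1] in general requires a separate time-dependent control for every state and every edge. A designer may have considerable freedom in the static properties of a molecule, but can usually modulate only a few of them. It is therefore natural to ask how little has to be driven.

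The known results on this question are restrictions. The no-pumping theorem says that both energies and barriers must vary [6–9]. The pumping-restriction theorem of Chernyak and Sinitsyn [7] confines the currents, for given static barriers, to a subspace whose dimension is at most the number of driven barriers. These results do not construct a pump with prescribed currents, probabilities and dissipation.

Here we give conditions that are both necessary and sufficient. For the four-state example of [1], they reduce the ten driven parameters to four. If only the total entropy production is prescribed, they reduce them to two.

Section 2 formulates the problem and states the results. Section 3 treats the simpler direction, necessity. Section 4 presents three tools, and Section 5 constructs the protocols. Section 6 proves a trade-off between driven energies and driven barriers, and Section 7 concludes.

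## 2 Setup and Background

### 2.1 Definitions

Let $G$ be a connected simple graph with $n$ states, vertex set $V$ and edge set $\mathcal E$. It has $C=|\mathcal E|-n+1$ fundamental cycles. A NESS is specified by constant rates $\mathcal R_{ij}$ from $j$ to $i$, positive exactly for adjacent states. As in the main construction of [1], we assume throughout that no steady current vanishes.

Orient each edge along its steady current. For $e=(j\to i)$ write

$$
J^{ss}_e=\mathcal R_{ij}p^{ss}_j-\mathcal R_{ji}p^{ss}_i>0,\qquad
f_e=\log\frac{\mathcal R_{ij}p^{ss}_j}{\mathcal R_{ji}p^{ss}_i}>0,\qquad
\sigma^{ss}_e=f_eJ^{ss}_e .
$$

For a function $x$ on the states put $\nabla_e x=x_j-x_i$. Kirchhoff's law is $\nabla^{\mathsf T}J^{ss}=0$. Products of edge vectors are taken edge by edge.

Any positive probability vector, positive currents obeying Kirchhoff's law, and positive entropy production rates belong to a NESS [1,10]. It suffices to give edge $e$ the one-way fluxes $J_e/(1-e^{-f_e})$ and $J_e/(e^{f_e}-1)$, where $f_e=\sigma_e/J_e$.

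A *pump* has rates $\mathcal W_{ij}(t)=e^{E_j(t)-B_e(t)}$, where $e$ joins $i$ and $j$. The energies $E_i$ and barriers $B_e$ are bounded, piecewise continuous and periodic. This is the general form of instantaneous detailed balance. Put

$$
x_i=e^{E_i}p_i,\qquad g_e=e^{-B_e},\qquad D(x,y)=(x-y)\log(x/y),
$$

and write $D_e=D(x_j,x_i)$. The dynamics, currents and entropy production rates are

$$
\dot p=-\nabla^{\mathsf T}J,\qquad J_e=g_e\nabla_e x,\qquad \sigma_e=g_eD_e. \tag{1}
$$

The one-period propagator has positive entries, so there is a unique periodic state. Brackets $\langle\cdot\rangle$ denote time averages in that state.

**Problem Formulation.** Given $\mathcal A\subseteq V$ and $\mathcal B\subseteq\mathcal E$, an *$(\mathcal A,\mathcal B)$-pump* is one whose energies outside $\mathcal A$ and barriers outside $\mathcal B$ are constant. We call these parameters *static*, and their values may be chosen freely. Following [1], the pump *mimics* a NESS if

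$$
\langle p_i\rangle=p_i^{ss},\qquad \langle J_e\rangle=J_e^{ss},\qquad \langle\sigma_e\rangle=\sigma_e^{ss}\qquad\text{for all } i,e. \tag{2}
$$

It *mimics globally* if the first two conditions hold and $\sum_e\langle\sigma_e\rangle=\sum_e\sigma^{ss}_e$. We ask which pairs $(\mathcal A,\mathcal B)$ make this possible.

### 2.2 Results

A *current loop* is a directed cycle in the orientation above. A *feedback set* is a set of edges that meets every current loop. We say that *weak harmonic driving suffices* if, for any chosen $a\in\mathcal A$, the only time dependence can be taken to be

$$
E_a(t)=E_a^0+\lambda\sin\omega t,\qquad B_e(t)=B_e^0+\mu_e\cos\omega t\quad(e\in\mathcal B),
$$

with $|\lambda|$ and all $|\mu_e|$ as small as desired.

**Theorem 1 (all steady states).** *Suppose $G$ carries a NESS. Every NESS on $G$ is mimicked by some $(\mathcal A,\mathcal B)$-pump if and only if $\mathcal A\neq\emptyset$ and the edges outside $\mathcal B$ form a forest. Weak harmonic driving then suffices. The smallest such control sets consist of one energy and $C$ barriers.*

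**Theorem 2 (one steady state, total entropy production).** *A given NESS is mimicked globally by some $(\mathcal A,\mathcal B)$-pump if and only if $\mathcal A\ne\emptyset$ and $\mathcal B$ is a feedback set. Weak harmonic driving then suffices.*

**Theorem 3 (one steady state, fewest barriers).** *A given NESS is mimicked by some $(V,\mathcal B)$-pump if and only if $\mathcal B$ is a feedback set. The protocol can be smooth. Deciding from a rational rate matrix whether $k$ driven barriers suffice is NP-complete.*

The savings of Theorems 2 and 3 cannot always be combined.

**Theorem 4 (trade-off).** *For every $k\ge1$ there is a NESS on $3k+1$ states, with a feedback set of size $k$, such that every $(\mathcal A,\mathcal B)$-pump mimicking it has $|\mathcal A|+|\mathcal B|\ge2k$.*

## 3 Necessary Conditions

The arguments in this section are those of the no-pumping theorem [6–8].

If all energies are static, then $p_i\propto e^{-E_i}$ makes $x$ uniform and solves Eq. (1). This is the periodic state, and it carries no current. Hence $\mathcal A\neq\emptyset$.

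On an edge with a static barrier,

$$
\langle J_e\rangle=g_e\nabla_e\langle x\rangle. \tag{3}
$$

If the currents are matched, $\langle x\rangle$ strictly decreases along every static edge. No current loop can then consist of static edges, so $\mathcal B$ is a feedback set. This proves necessity in Theorems 2 and 3.

For Theorem 1, suppose that the static edges contain a cycle. Take the currents of any NESS on $G$ and add a large circulation around that cycle. The new currents are nonzero, obey Kirchhoff's law, and have the cycle as a current loop. They belong to a NESS, which cannot be mimicked.

## 4 Key Ideas

### 4.1 A weak pump acts as a resistor network

Modulating an energy and a barrier a quarter period apart is a familiar way to pump [7,11]. We need a limit in which the amplitudes vanish while the currents and the dissipation stay finite.

Fix a state $a$, with unit vector $\delta_a$. Let $\theta=(c,\gamma,\alpha,m)$ consist of a positive probability vector $c$, conductances $\gamma_e>0$, a number $\alpha>0$, and real numbers $m_e$. Put $L=\nabla^{\mathsf T}\mathrm{diag}(\gamma)\nabla$. The equations

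$$
Lv=\alpha(\delta_a-c),\qquad \nabla^{\mathsf T}\big[\gamma(\nabla h+m\nabla v)\big]=0 \tag{4}
$$

determine $v$ and $h$ up to constants. Define

$$
F(\theta)=\big(c,\ \gamma(\nabla h+m\nabla v),\ \gamma(\nabla v)^2\big). \tag{5}
$$

Here $v$ is the voltage produced by injecting a current at $a$ and withdrawing it in the proportions $c$. The last entry of $F$ is the Joule heat on each edge.

For $\Omega,\varepsilon>0$, consider the pump with frequency $\omega=\Omega/\varepsilon^2$ and

$$
\begin{aligned}
E_i(t)&=-\log c_i+\delta_{ia}\frac{\sqrt2\,\varepsilon\alpha}{\Omega c_a}\sin\omega t,\\
B_e(t)&=-\log\frac{\gamma_e}{\varepsilon^2}-\sqrt2\,\varepsilon m_e\cos\omega t.
\end{aligned} \tag{6}
$$

Let $F_{\Omega,\varepsilon}(\theta)=(\langle p\rangle,\langle J\rangle,\langle\sigma\rangle)$ be its averages.

**Lemma 1.** *$F_{\Omega,\varepsilon}$ is continuous in $\theta$, and $\lim_{\Omega\to0}\lim_{\varepsilon\to0}F_{\Omega,\varepsilon}=F$. Both limits are uniform on compact sets of $\theta$.*

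*Proof.* Fix $\Omega$. In the variable $s=\omega t$, Eq. (1) reads

$$
\Omega\,p'=-\nabla^{\mathsf T}\big[\gamma\,e^{\sqrt2\varepsilon m\cos s}\,\nabla x\big].
$$

Its coefficients are analytic in $(\theta,\varepsilon)$, including at $\varepsilon=0$. The eigenvalue $1$ of its one-period propagator is simple, so the periodic state is analytic too. At $\varepsilon=0$ that state has $p=c$ and $x=1$. Thus

$$
x=1+\varepsilon y(s)+\varepsilon^2z(s)+O(\varepsilon^3),
$$

uniformly in $s$ and on compact sets of $\theta$.

At first order, the master equation and normalization give

$$
\Omega\,\mathrm{diag}(c)\,y'+Ly=\sqrt2\,\alpha\cos s\;\delta_a,\qquad c\cdot y=\frac{\sqrt2\,\alpha}{\Omega}\sin s .
$$

Subtract the uniform part by setting $u_i=y_i-c\cdot y$. Then $c\cdot u=0$ and

$$
\Omega\,\mathrm{diag}(c)\,u'+Lu=\sqrt2\,\alpha(\delta_a-c)\cos s .
$$

Homogeneous solutions with $c\cdot u=0$ decay. The periodic solution is therefore $u=\sqrt2\,\mathrm{Re}(\hat u e^{is})$, where

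$$
(L+i\Omega\,\mathrm{diag}(c))\,\hat u=\alpha(\delta_a-c).
$$

Insert the expansion into Eq. (1). The term of order $1/\varepsilon$ in the current averages to zero because $\langle u\rangle=0$. We obtain

$$
\begin{aligned}
\langle p\rangle&=c+O(\varepsilon),\\
\langle J\rangle&=\gamma\big(\nabla\langle z\rangle+m\,\mathrm{Re}\,\nabla\hat u\big)+O(\varepsilon),\\
\langle\sigma\rangle&=\gamma|\nabla\hat u|^2+O(\varepsilon).
\end{aligned}
$$

Since $\nabla^{\mathsf T}\langle J\rangle=0$ for every $\varepsilon$, the leading current obeys Kirchhoff's law. This determines $\nabla\langle z\rangle$ from $\nabla\hat u$.

Finally, $\mathrm{diag}(c)^{-1}L$ is invertible on the subspace $c\cdot u=0$, which contains $\mathrm{diag}(c)^{-1}(\delta_a-c)$. Hence $\nabla\hat u\to\nabla v$ and $\nabla\langle z\rangle\to\nabla h$ as $\Omega\to0$, uniformly on compact sets. ∎

### 4.2 One source can produce any pattern of dissipation

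The next lemma adapts the variational principle of Abrams and Kenyon [12]. They prescribe the Joule heat on each edge at fixed boundary voltages, while we prescribe it at fixed injected currents.

**Lemma 2.** *For every positive probability vector $c$ and all $\sigma_e>0$, there are conductances $\gamma_e>0$ and a voltage $v$, depending continuously on $(c,\sigma)$, such that*

$$
Lv=\delta_a-c,\qquad \gamma_e(\nabla_ev)^2=\sigma_e\quad\text{for all }e.
$$

*Proof.* Number the states in order of nondecreasing distance from $a$. Consider the functions $v$ with $v_a=0$ that, on each edge, are strictly larger at the endpoint with the smaller number. They form a nonempty open convex cone in $\mathbb R^{n-1}$. Each $i\ne a$ has a neighbor with a smaller number, so $v_i<0$ on this cone.

On the cone define

$$
\Phi(v)=\sum_e\sigma_e\log|\nabla_ev|+\sum_i c_iv_i .
$$

Its Hessian is negative definite because $G$ is connected. It tends to $-\infty$ at the boundary. It also tends to $-\infty$ at infinity, since the second sum equals $-\sum_ic_i|v_i|$. So $\Phi$ has a unique maximizer, which is continuous in $(c,\sigma)$ by the implicit function theorem.

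Set $\gamma_e=\sigma_e/(\nabla_ev)^2$ at the maximizer. The condition $\partial\Phi/\partial v_i=0$ is exactly $(Lv)_i=-c_i$ for $i\neq a$. The equation at $a$ follows because the entries of $Lv$ sum to zero. ∎

### 4.3 From approximate to exact matching

Both $F$ and $F_{\Omega,\varepsilon}$ take values in the affine space of triples $\xi=(p,J,\sigma)$ with $\sum_i p_i=1$ and $\nabla^{\mathsf T}J=0$.

**Lemma 3.** *Let $Q$ be a closed ball of positive radius about $\xi^*$ in this space. Suppose that $\theta(\xi)$ is continuous on $Q$ and $F(\theta(\xi))=\xi$. Then for sufficiently small $\Omega$, and then all sufficiently small $\varepsilon$, some $\xi\in Q$ satisfies $F_{\Omega,\varepsilon}(\theta(\xi))=\xi^*$. The same holds when $\sigma$ is replaced by $\sum_e\sigma_e$ throughout.*

*Proof.* By Lemma 1, we can make $|\xi-F_{\Omega,\varepsilon}(\theta(\xi))|$ smaller than the radius of $Q$ on all of $Q$. The continuous map $\xi\mapsto\xi^*+\xi-F_{\Omega,\varepsilon}(\theta(\xi))$ then sends $Q$ into itself. By Brouwer's theorem it has a fixed point, which is the required $\xi$. ∎

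Since $\theta(Q)$ is compact, the amplitudes in Eq. (6) vanish as $\varepsilon\to0$ at fixed $\Omega$.

## 5 Construction of the Pumping Protocols

For Theorems 1 and 2, it remains to find a continuous choice $\theta(\xi)$ near the target, with $m_e=0$ on static edges. Theorem 3 uses a different construction with large pulses.

### 5.1 One energy and the complement of a forest

Fix $a\in\mathcal A$, and let $\xi=(p,J,\sigma)$ be near the target.

**Step 1: probabilities and dissipation.** Set $c=p$ and $\alpha=1$, and take $\gamma,v$ from Lemma 2. Every $\nabla_ev$ is nonzero.

**Step 2: static currents.** The static edges form a forest, so we can solve $\nabla_eh=J_e/\gamma_e$ on all of them. Make the solution unique by setting $h=0$ at a fixed root of each tree, including isolated states.

**Step 3: driven currents.** Put $m_e=0$ on static edges and

$$
m_e=\frac{J_e/\gamma_e-\nabla_eh}{\nabla_ev}\qquad(e\in\mathcal B).
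$$

Then $\gamma(\nabla h+m\nabla v)=J$ on every edge. Since $J$ obeys Kirchhoff's law, Eq. (4) holds, and $F(\theta(\xi))=\xi$.

All these choices are continuous in $\xi$, so Lemma 3 gives an exact mimic. A forest has at most $n-1$ edges, and a spanning tree attains this bound. This proves Theorem 1. ∎

### 5.2 One energy and a feedback set

We may assume that $\mathcal B$ is an inclusion-minimal feedback set, leaving any other barriers static. The static edges have no directed cycle, so

$$
\mathcal H=\{h:\nabla_eh>0\text{ on every static edge}\}
$$

is a nonempty open cone. By minimality, each driven edge $j\to i$ closes a static directed path from $i$ to $j$. In particular, the static edges connect all the states.

**Step 1: conductances.** For $h\in\mathcal H$, set

$$
\gamma_e=J^{ss}_e/\nabla_eh\quad(e\notin\mathcal B),\qquad \gamma_e=1\quad(e\in\mathcal B), \tag{7}
$$

and let $w$ solve $Lw=\delta_a-p^{ss}$.

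**Step 2: every driven edge must feel the source.** We show that $h$ can be chosen so that $\nabla_ew\neq0$ for all $e\in\mathcal B$. Each $\nabla_ew$ is a rational function of $h$, so it suffices to show that none vanishes identically.

Fix a driven edge $j\to i$. Let $S_0$ be the set of states from which $i$ can be reached along static directed edges, including $i$ itself. No static edge enters $S_0$, and $j\notin S_0$ by acyclicity. Delete $S_0$ from the undirected static graph. Let $U$ be the component containing $j$, and put $S=V\setminus U$.

Both $U$ and $S$ are connected by static edges. For $S$ this holds because $S_0$ is connected and every other component attaches to $S_0$. All static edges between the two sets point from $S$ to $U$.

Take any $h^0\in\mathcal H$ and put $h=\mathbf 1_S+\kappa h^0\in\mathcal H$. As $\kappa\to0$, all conductances stay bounded below. The identity

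$$
\sum_e\gamma_e(\nabla_ew)^2=(\delta_a-p^{ss})\cdot w\le\text{const}\cdot\max_e|\nabla_ew|
$$

then shows that its left side stays bounded. Static conductances inside $S$ or $U$ grow like $1/\kappa$. Hence $w$ is constant up to $O(\sqrt\kappa)$ on each of these sets.

The conductances across the cut stay bounded. The total current across the cut is

$$
\sum_{l\in S}(Lw)_l=\mathbf 1_S(a)-\sum_{l\in S}p_l^{ss},
$$

which is nonzero and independent of $\kappa$. Therefore $w_i-w_j$ stays away from zero, as required.

**Step 3: amplitudes.** Fix such an $h$. For $\xi=(p,J,\sigma_{\rm tot})$ near the target, define $\gamma$ and $w$ as in Step 1, with $(p,J)$ in place of $(p^{ss},J^{ss})$. The numbers $\nabla_ew$ remain nonzero on $\mathcal B$. Set

$$
c=p,\qquad \alpha^2=\frac{\sigma_{\rm tot}}{\sum_e\gamma_e(\nabla_ew)^2},\qquad m_e=\frac{J_e-\nabla_eh}{\alpha\nabla_ew}\quad(e\in\mathcal B),
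$$

and $m_e=0$ elsewhere. With $v=\alpha w$, Eq. (5) gives probabilities $p$, currents $J$ and total entropy production $\sigma_{\rm tot}$. Lemma 3 proves Theorem 2. ∎

### 5.3 A feedback set with all energies driven

As in [1], we construct the protocol together with its periodic state. We choose $x(t)$ first and the energies last. Define

$$
\Psi_e(x)=D_e-f_e\nabla_ex=\nabla_ex\,(\nabla_e\log x-f_e).
$$

The conditions on edge $e$ in Eq. (2) are equivalent to

$$
\langle g_e\Psi_e\rangle=0,\qquad \langle g_eD_e\rangle=\sigma_e^{ss}. \tag{8}
$$

Let $\Psi$ denote the vector of the $\Psi_e$ over static edges.

**Step 1: a base point.** The static edges are acyclic, so there is an $h^0$ with $\nabla_eh^0>0$ on all of them. Set $x^0_i=e^{\kappa h^0_i}$. For small $\kappa>0$ we have $0<\nabla_e\log x^0<f_e$ on static edges. Every entry of $\Psi(x^0)$ is then negative.

**Step 2: one pulse for each edge.** For $e=(j\to i)$, let $x^e$ equal $1$ at $j$, $e^{-\Lambda}$ at $i$, and $\Lambda^{-1/2}$ elsewhere. As $\Lambda\to\infty$:

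- on $e$ itself, $\Psi_e(x^e)\sim\Lambda$;
- on any other edge $e'$ at $i$, $\Psi_{e'}(x^e)=O(\sqrt\Lambda)$;
- on any other edge $e'$ at $j$, $\Psi_{e'}(x^e)=O(\log\Lambda)$;
- on the remaining edges, $\Psi_{e'}(x^e)=0$.

Let $N_{e'e}=\Psi_{e'}(x^e)$ for static $e,e'$. Then $N/\Lambda$ tends to the identity. Fix $\Lambda$ so large that $N$ is invertible, $-N^{-1}\Psi(x^0)$ has positive entries, and $\Psi_e(x^e)>0$ for every edge.

**Step 3: a closed path.** Choose a smooth periodic path in $(0,\infty)^n$ that rests for a positive time at $x^0$ and at each $x^e$. For each driven edge $e$, let it also visit a point with $0<\nabla_e\log x<f_e$. Let $\psi$ be the integral of $\Psi$ over one period.

Lengthen the rest at $x^0$ by $\tau_0$, and the rest at $x^e$ by $\tau_e$ for each static $e$. The integral becomes $\psi+\tau_0\Psi(x^0)+N\tau$. It vanishes when

$$
\tau=-N^{-1}\big(\tau_0\Psi(x^0)+\psi\big),
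$$

and this vector is positive for large $\tau_0$. We now have a path with $\langle\Psi_e\rangle=0$ on every static edge.

**Step 4: barriers.** On a static edge take the constant $g_e=\sigma^{ss}_e/\langle D_e\rangle$.

On a driven edge, $\Psi_e$ takes both signs along the path. So there are smooth positive periodic weights giving it a positive and a negative average. A convex combination of these gives average zero. Multiplying by a constant yields a $g_e(t)>0$ satisfying Eq. (8).

**Step 5: energies.** Rescale time so that the period is $T$, which leaves all averages unchanged. Put

$$
q(t)=-\int_0^t\nabla^{\mathsf T}(g\nabla x)\,dt',\qquad p(t)=p^{ss}+q(t)-\langle q\rangle .
$$

The function $q$ is periodic because $\nabla^{\mathsf T}J^{ss}=0$. Its entries sum to zero and are $O(T)$. For small $T$, $p(t)$ is therefore a positive probability vector with mean $p^{ss}$.

Set $E_i(t)=\log[x_i(t)/p_i(t)]$, which is the diagonal transformation of [1]. Then $p(t)$ solves Eq. (1), so it is the periodic state, and Eq. (2) holds. Together with Appendix B, this proves Theorem 3. ∎

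## 6 Trading Energies for Barriers

Call a *diamond* a hub state $0$ and three private states $1,2,3$, joined by the edges $01,02,12,13,23$. The private states have no other edges. The hub may be driven and connected arbitrarily. The following lemma limits the dissipation that the hub alone can cause on edge $12$.

**Lemma 4.** *Suppose that $E_1,E_2,E_3$ are static and the numbers $c_i=e^{-E_i}$, $i=1,2,3$, are within a factor of two of one another. Suppose that $g_{01},g_{02},g_{12}$ are static, with $g_{12}\le g_{01},g_{02}$. Then, for an absolute constant $K$,*

$$
\langle\sigma_{12}\rangle\le K\langle\Sigma\rangle,\qquad \Sigma=\sigma_{01}+\sigma_{02}+\sigma_{13}+\sigma_{23}.
$$

*Proof.* Write $\lesssim$ for inequality up to an absolute constant. Put $g=g_{12}$ and $M=\max(g_{01},g_{02})/g\ge1$. The hypotheses are symmetric in states $1$ and $2$, so it suffices to treat the times at which $\ell=\log(x_1/x_2)\ge0$.

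For $H(x,y)=(\sqrt x-\sqrt y)^2$ and $r=|\log(x/y)|$, we have $D=H\,r\coth(r/4)$. Hence $4H\le D\le(4+r)H$. Since $H(x_1,x_2)\le2H(x_1,x_0)+2H(x_0,x_2)$, it follows that $gH(x_1,x_2)\lesssim\Sigma$.

If $\ell\le2$, this gives $\sigma_{12}\lesssim\Sigma$. If $\ell>2$, it gives $gx_1\lesssim\Sigma$, and

$$
\sigma_{12}\le gx_1\big[\min(\ell,\log M)+\log48+(\ell-\log48M)_+\big]. \tag{9}
$$

It remains to bound the first and last terms.

*The first term.* Let $\ell_1=\log(x_1/x_0)$ and $\ell_2=\log(x_0/x_2)$, so that $\ell=\ell_1+\ell_2>2$. We use $x\log(x/y)\lesssim D(x,y)$ for $\log(x/y)\ge1$.

If $\ell_1\le1$, then $x_0\gtrsim x_1$ and $\ell_2\ge\ell/2$, so $\sigma_{02}\gtrsim gx_1\ell$.

If $\ell_1>1$, then $\sigma_{01}\gtrsim g_{01}x_1\ell_1$. This suffices when $g_{01}=Mg$, when $\ell_1\ge\log M$, or when $\ell_1\ge\ell/2$. In the remaining case $g_{02}=Mg$, $x_0>x_1/M$ and $\ell_2>\ell/2$, so again $\sigma_{02}\gtrsim gx_1\ell$.

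Thus $gx_1\min(\ell,\log M)\lesssim\Sigma$ in every case.

*The last term.* Here we use periodicity. Let $\hat x_3$ be the point of $[x_1/2,2x_1]$ nearest to $x_3$, and put

$$
X=\frac{c_1x_1+c_3\hat x_3}{c_1+c_3},\qquad Y=\min\Big(x_2,\frac{p_2+p_3}{c_2+c_3}\Big),\qquad \rho=\frac1{24M}.
$$

These functions of time are Lipschitz, with $x_1/2\le X\le2x_1$ and $x_2/3\le Y\le x_2$. Let $I$ be the set of times with $Y<\rho X$. On $I$ we have $x_2<x_1/(4M)$. We bound $\dot Y$ and $\dot X$ almost everywhere on $I$.

The flow into state $2$ from states $0$ and $1$ is at least $g(x_1-x_2)-Mgx_2\ge gx_1/2$. If $x_3\ge x_2$, then $Y=x_2$ and the flow from $3$ to $2$ is nonnegative. If $x_3\le x_2$, then $Y$ is proportional to $p_2+p_3$ and the flow from $1$ to $3$ is nonnegative. In both cases

$$
c_1\dot Y\gtrsim gx_1 .
$$

If $x_1/2\le x_3\le2x_1$, then $X$ is proportional to $p_1+p_3$, and states $1$ and $3$ both lose probability to state $2$. Otherwise $X$ is a constant multiple of $x_1$, with factor in $[1/2,2]$, and $|J_{13}|\le\sigma_{13}/\log2$. In both cases

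$$
c_1\dot X\lesssim g_{01}(x_0-x_1)_++\sigma_{13}.
$$

Now $\rho g_{01}\le g$. If $x_0>x_1$, then $x_0>4x_2$, so $gx_0\lesssim\sigma_{02}$. Hence $\rho c_1\dot X\lesssim\Sigma$ on $I$.

Define $\Theta=Y\log(Y/\rho X)-Y+\rho X$ on $I$, and $\Theta=0$ elsewhere. This is a continuously differentiable function of $(X,Y)$, and on $I$

$$
\dot\Theta=-\dot Y\log(\rho X/Y)+(\rho-Y/X)\dot X .
$$

Periodicity gives $\langle\dot\Theta\rangle=0$. With the two bounds above, this yields

$$
\big\langle gx_1\,[\log(\rho X/Y)]_+\big\rangle\lesssim\langle\Sigma\rangle .
$$

Since $\rho X/Y\ge x_1/(48Mx_2)$, this bounds the average of the last term in Eq. (9). ∎

*Proof of Theorem 4.* Take $k$ diamonds sharing one hub, with uniform probabilities. In each diamond put current $1$ on $1\to0$, $0\to2$ and $1\to2$, and current $2$ on $2\to3$ and $3\to1$. Put $\sigma^{ss}_{12}=1$, and give the other four edges entropy production $\eta<\min(1/5,1/(4K))$. The $k$ edges $3\to1$ form a feedback set.

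Consider any mimicking pump. By Section 3, it drives at least one barrier in each diamond. Suppose that in some diamond it drives only one barrier and none of the private energies. That barrier must meet both current loops, so it lies on $23$ or $13$.

Equation (3) and $\nabla_{12}=\nabla_{10}+\nabla_{02}$ give $1/g_{12}=1/g_{01}+1/g_{02}$. In particular, $g_{12}\le g_{01},g_{02}$.

On a static edge $e=(j\to i)$, joint convexity of $D$ gives

$$
D(\langle x_j\rangle,\langle x_i\rangle)\le\langle D_e\rangle=f_e\nabla_e\langle x\rangle,
$$

so $0<\nabla_e\log\langle x\rangle\le f_e$. Any two private states are joined by at most three static edges with $f_e\le\eta$. The numbers $c_i=p_i^{ss}/\langle x_i\rangle$ are therefore within a factor $e^{3\eta}<2$ of one another.

Lemma 4 now gives $1\le4K\eta$, a contradiction. Each diamond thus has at least two driven parameters of its own. ∎

## 7 Conclusions

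The barriers needed to mimic a NESS are determined by the directions of its currents alone. Their minimum number is the size of a smallest feedback set. This can be one even on a complete graph: orient the edges according to a linear order, then reverse the edge between the first and last states.

One driven energy is enough for the total entropy production, and it is enough edge by edge when the static edges form a forest. The networks of Theorem 4 show that these two goals differ. They have $C=2k$. Global mimicry needs $k+1$ controls, while edge-by-edge mimicry needs between $2k$ and $2k+1$.

The results have several limits. The static parameters are designed along with the drive. Weak driving requires fast kinetics, since the rates and the frequency in Eq. (6) grow as $\varepsilon^{-2}$. In Theorems 1 and 2 the leading-order parameters are constructed, while the small correction that makes the match exact comes from an existence argument. Edges with zero steady current can be closed permanently, and the theorems then apply if the remaining graph is connected. Finally, we have not classified all pairs $(\mathcal A,\mathcal B)$ that mimic one given NESS edge by edge when the static edges contain cycles and only some energies are driven.

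## Appendix A: The Four-State Example

The example of [1] is the complete graph on four states, with $p^{ss}=(0.1,0.2,0.3,0.4)$ and $\sigma_e^{ss}=1$ on all six edges. Its current matrix gives current $3$ on $1\to3$, current $2$ on $3\to4$ and $2\to1$, and current $1$ on $3\to2$, $4\to2$ and $4\to1$.

Since $C=3$, Theorem 1 mimics it with one energy and three barriers. The single edge $1\to3$ is a feedback set. So Theorem 3 needs only the barrier $B_{13}$, and Theorem 2 needs only $B_{13}$ and one energy.

For Theorem 2, take $a=1$ and $h=(0,1,3,2)$. Equation (7) gives

$$
\gamma_{12}=\gamma_{34}=2,\qquad\gamma_{13}=\gamma_{24}=1,\qquad\gamma_{14}=\gamma_{23}=\tfrac12 .
$$

The vectors $(1,1,-1,-1)$, $(1,-1,1,-1)$ and $(1,-1,-1,1)$ are eigenvectors of $L$ with eigenvalues $3$, $5$ and $6$. The voltage $w$ is their combination with coefficients $7/60$, $3/50$ and $1/24$. Hence $w_1-w_3=19/60$ and $\sum_e\gamma_e(\nabla_ew)^2=277/1000$. The leading-order parameters in Eq. (6) are

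$$
c=p^{ss},\qquad \alpha^2=\frac{6000}{277},\qquad m_{13}=\frac{360}{19\alpha}.
$$

## Appendix B: Complexity of Choosing the Barriers

Deciding whether a directed graph has at most $k$ arcs meeting every directed cycle is NP-complete [13]. Our problem is in NP: the steady currents follow from rational linear algebra, and a feedback set can be checked directly.

For hardness, start from any directed graph that has a cycle. Subdivide each arc twice. Delete the arcs that lie on no directed cycle, and then the isolated vertices. Glue the remaining strongly connected components together at one vertex. The result is a strongly connected orientation of a simple graph, with the same minimum feedback size.

For each arc choose a directed cycle through it, and add up the unit circulations around these cycles. This gives positive integers $j_e$ with $\nabla^{\mathsf T}j=0$. Assign rate $j_e+1$ along each arc and rate $1$ against it. The steady state is uniform and its currents are $j_e/n$, so its current loops are exactly the directed cycles. By Sections 3 and 5.3, $k$ driven barriers suffice exactly when the original graph has a feedback set of size at most $k$. ∎
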